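\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the smoothness of the joint density\\ for spatially homogeneous SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Huang, Nualart and Sun proved that the values $u(t,x_1),\dots,u(t,x_n)$ of the solution to a
non degenerate spatially homogeneous SPDE have a smooth joint density. We give a short proof of their
theorem, under the same hypotheses, in which the Malliavin matrix does not appear. The characteristic
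function is estimated at each frequency by integrating by parts along one deterministic direction.
If the diffusion coefficient is bounded away from zero, the proof also makes three of the hypotheses
unnecessary. In a separate section we deduce the strict positivity of the density from Brouwer's fixed
point theorem.
\end{abstract}

\section{Introduction}

Let $u$ be the mild solution, with zero initial data, of the stochastic partial differential equation
\begin{equation}\label{Eq}
Lu(t,x)=b(u(t,x))+\sigma(u(t,x))\dot W(t,x),\qquad t\ge0,\ x\in\R^d .
\end{equation}
Here $L$ is a second order operator whose fundamental solution $\Gamma$ is a non-negative measure, for
instance the heat operator, or the wave operator with $d\le3$. The Gaussian noise $\dot W$ is white in
time and stationary in space.

For smooth coefficients with $\inf|\sigma|>0$, D.~Nualart and Quer-Sardanyons \cite{NQ} showed that a
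single value $u(t,x)$ has a smooth density, and E.~Nualart \cite{NuaE} extended this to systems. The law
of the vector $U=(u(t,x_1),\dots,u(t,x_n))$ was studied by Bally and Pardoux \cite{BP} for the
one-dimensional heat equation with space-time white noise. For equation \eqref{Eq}, the smoothness of its
density is the main theorem of Hu, Huang, Nualart and Sun \cite[Theorem 3.1]{HHNS}. Later, Chen, Hu and
Nualart \cite{CHN} and Chen and Huang \cite{CH} treated heat equations with degenerate coefficients and
rough initial data, which we do not consider. All these works follow the same route. The Malliavin matrix
is bounded from below as a quadratic form, its determinant is shown to have negative moments of every
order, and Malliavin's smoothness criterion is applied.

The aim of this note is to prove the theorem of \cite{HHNS} without any of these three steps. To estimate
$\E e^{i\xi\cdot U}$ at one frequency $\xi$, it is enough to have one direction in which the scalar phase
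$\xi\cdot U$ is not stationary. If $\xi_j$ is the coordinate of largest modulus, such a direction is
\[
h_j=\mathbf 1_{[t-\eps,t]}\,\Gamma(t-\cdot,x_j-*).
\]
Indeed, the derivative of $u$ along $h_j$ solves a real-valued linear equation, which shows that the
derivative of the phase is close to $\xi_j\|h_j\|^2\sigma(u(t,x_j))$. We choose $\eps$ so that
$\|h_j\|^2=|\xi_j|^{-1/2}$, and then each integration by parts gains a factor $|\xi_j|^{-1/2}$. Since
$h_j$ is deterministic, the weights produced in this way are explicit polynomials and are bounded by
H\"older's inequality. The $L^p$ theory of the divergence operator, which lies behind Malliavin's
criterion, is not needed. As in \cite{HHNS}, we take the Malliavin differentiability of $u$ from
\cite{NQ}. That result involves no non degeneracy and holds even for $\sigma=0$.

Several ingredients come from earlier work. The directions $h_j$ were used in \cite{NuaE} and
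\cite[Section 4]{HHNS} to prove positivity, once smoothness was known. Estimates like those in Steps 1
and 2 of our proof appear there, and we prove them in full. Estimating a Fourier transform through a final
time interval whose length depends on the frequency is the method of Fournier and Printems \cite{FP}.
De Marco \cite{DM}, following Fournier and Bally, combined such intervals with the inverse Malliavin
matrix to obtain smooth densities for diffusions. Integration by parts along a chosen perturbation of the
noise goes back to Bismut \cite{Bi}, and our iteration is the classical non-stationary phase argument.
What we add is the observation that one $h_j$, adapted to the frequency, already gives smoothness.

Section 2 contains the hypotheses and the quoted results, and Section 3 the proof of the main theorem. The
last two sections are complements. In Section 4 we prove the positivity theorem
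\cite[Theorem 4.1]{HHNS} without the criterion of Bally and Pardoux, and in Section 5 we discuss the heat
and wave equations.

\section{Preliminaries}

Let $f\ge0$ be a non-negative definite function, continuous on $\R^d\setminus\{0\}$, which is the Fourier
transform of a non-negative tempered measure $\mu$. We write $\HH$ for the completion of
$\mathcal C_0^\infty(\R^d)$ under
\begin{equation}\label{inner}
\langle\varphi,\phi\rangle_\HH=\int_{\R^d}\int_{\R^d}\varphi(x)f(x-x')\phi(x')\,dx\,dx'
=\int_{\R^d}\mathcal F\varphi\,\overline{\mathcal F\phi}\,d\mu ,
\end{equation}
and $\HH_0=L^2([0,\infty);\HH)$. The noise is a centered Gaussian family $\{W(h),h\in\HH_0\}$ with
covariance $\langle\cdot,\cdot\rangle_{\HH_0}$. Stochastic integrals are those of \cite{Da} and
\cite[Section 3]{NQ}. The integrands below are measures of the form $Y\Gamma$, with $Y$ a predictable
field, and their inner products are again given by \eqref{inner}. The norm of $L^p(\Omega)$ is denoted by
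$\|\cdot\|_p$, and $p\ge2$ unless stated otherwise.

Throughout, $\sigma$ and $b$ are $\mathcal C^\infty$ functions whose derivatives of each order $\ge1$ are
bounded. The four hypotheses below are those of \cite{HHNS}.

\medskip\noindent
(\textbf{H1}) Each $\Gamma(r)$, $r>0$, is a non-negative measure with rapid decrease, and for every $T>0$,
\[
\sup_{r\le T}\Gamma(r,\R^d)<\infty,\qquad
g(T):=\int_0^T\|\Gamma(r)\|_\HH^2\,dr=\int_0^T\!\!\int_{\R^d}|\mathcal F\Gamma(r)|^2\,d\mu\,dr<\infty .
\]

Under (\textbf{H1}) there is a unique predictable field $u$ satisfying
\[
u(s,y)=\int_0^s\!\!\int_{\R^d}\Gamma(s-r,y-x)\sigma(u(r,x))\,W(dr,dx)
+\int_0^s\!\!\int_{\R^d}b(u(r,y-x))\,\Gamma(s-r,dx)\,dr
\]
with $\|u(s,y)\|_p$ bounded on $[0,T]\times\R^d$ for all $p$ and $T$ (see \cite{Da} and
\cite[Theorem 4.1]{NQ}). This is the mild solution of \eqref{Eq}.

\medskip\noindent
(\textbf{H2}) There are $\kappa_1,\kappa_2>0$ such that, for all $p$, $T$, $s,s'\in[0,T]$ and $y,y'\in\R^d$,
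\[
\|u(s,y)-u(s',y')\|_p\le C_{p,T}\big(|s-s'|^{\kappa_1}+|y-y'|^{\kappa_2}\big).
\]

\noindent
(\textbf{H3}) There are $\eta,C>0$ such that $g(\eps)\ge C\eps^\eta$ for small $\eps$.

\medskip\noindent
(\textbf{H4}) The measures $\Psi(r,dx)=|x|^{\kappa_2}\Gamma(r,dx)$ satisfy
$\int_0^T\!\int|\mathcal F\Psi(r)|^2d\mu\,dr<\infty$, and there are $\eta_1,\eta_2,\eta_3>\eta$ such that,
for each $w\in\R^d$ and all small $\eps$,
\begin{itemize}
\item[(i)] $\int_0^\eps r^{\kappa_1}\|\Gamma(r)\|_\HH^2\,dr\le C\eps^{\eta_1}$;
\item[(ii)] $\int_0^\eps\langle\Gamma(r,*),\Gamma(r,w+*)\rangle_\HH\,dr\le C_w\eps^{\eta_2}$, provided that $w\ne0$;
\item[(iii)] $\int_0^\eps\langle\Psi(r,*),\Gamma(r,w+*)\rangle_\HH\,dr\le C_w\eps^{\eta_3}$.
\end{itemize}

Let $D$ be the Malliavin derivative, and let $\DD^\infty$ be the algebra of random variables having
derivatives of all orders in every $L^p$. For $h\in\HH_0$, the directional derivative
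$\partial_hF=\langle DF,h\rangle_{\HH_0}$ maps $\DD^\infty$ into itself. It obeys the product and chain
rules, and the Gaussian integration by parts formula
\begin{equation}\label{ibp}
\E[G\,\partial_hF]=\E\big[F\,(W(h)G-\partial_hG)\big],\qquad F,G\in\DD^\infty
\end{equation}
(see \cite[Section 1.2]{NuaD}). The next result is taken from \cite[Propositions 5.1 and 6.1]{NQ}; it is
also stated in \cite[Section 4]{NuaE}.

\begin{proposition}\label{diff}
Assume \textup{(\textbf{H1})}. Then $u(s,y)\in\DD^\infty$, the moments $\E\|Du(s,y)\|_{\HH_0}^p$ are
bounded on $[0,T]\times\R^d$ for all $p$ and $T$, and
\begin{align}
D_{r,*}u(s,y)={}&\Gamma(s-r,y-*)\,\sigma(u(r,*))\notag\\
&+\int_r^s\!\!\int_{\R^d}\Gamma(s-\tau,y-x)\,\sigma'(u(\tau,x))\,D_{r,*}u(\tau,x)\,W(d\tau,dx)\label{Du}\\
&+\int_r^s\!\!\int_{\R^d}b'(u(\tau,y-x))\,D_{r,*}u(\tau,y-x)\,\Gamma(s-\tau,dx)\,d\tau\notag
\end{align}
for $r\le s$, while $D_{r,*}u(s,y)=0$ for $r>s$.
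\end{proposition}

\section{Existence and smoothness of the density}

From now on $t>0$ and the distinct points $x_1,\dots,x_n\in\R^d$ are fixed. We put $U_k=u(t,x_k)$ and
$U=(U_1,\dots,U_n)$. Part (a) below is \cite[Theorem 3.1]{HHNS}, and part (b) is the local version stated
in \cite[Remark 3.2]{HHNS}.

\begin{theorem}\label{main}
Assume \textup{(\textbf{H1})--(\textbf{H4})}.
\begin{itemize}
\item[\textup{(a)}] If there is $c>0$ such that $|\sigma(U_k)|\ge c$ almost surely for $k=1,\dots,n$, then
$U$ has a $\mathcal C^\infty$ density on $\R^n$.
\item[\textup{(b)}] Without this condition, the law of $U$ has a $\mathcal C^\infty$ density on the open
set $\{\sigma\ne0\}^n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\eps\in(0,t)$ be small and write $g=g(\eps)\le1$. Constants will not depend on $\eps$. By
(\textbf{H3}) we have $\eps\le Cg^{1/\eta}$, so there is $\gamma>0$ such that
\begin{equation}\label{gamma}
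g^{1/2}+\eps+g^{-1}(\eps^{\eta_1}+\eps^{\eta_2}+\eps^{\eta_3})\le Cg^\gamma .
\end{equation}
For $(s,y)$ in the strip $Q=[t-\eps,t]\times\R^d$, set
\[
\Gamma_{s,y}=\mathbf 1_{[t-\eps,s]}\,\Gamma(s-\cdot,y-*),\qquad h_j=\Gamma_{t,x_j},\qquad
\text{so that}\quad\|\Gamma_{s,y}\|^2_{\HH_0}\le g=\|h_j\|^2_{\HH_0}.
\]
For a predictable field $Y$ on $Q$, let $N_p(Y)=\sup_Q\|Y(s,y)\|_p$ and
\begin{gather*}
A_j[Y](s,y)=g^{-1}\langle Y\Gamma_{s,y},h_j\rangle_{\HH_0},\\
S[Y](s,y)=\iint Y\,\Gamma_{s,y}\,dW,\qquad B[Y](s,y)=\iint Y(r,x)\,\Gamma_{s,y}(r,dx)\,dr .
\end{gather*}
Since $f$ and $\Gamma$ are non-negative, \eqref{inner} shows that $A_j[Y](s,y)$ is the integral of $Y$
against a deterministic non-negative measure on $Q$. Its mass
$g^{-1}\langle\Gamma_{s,y},h_j\rangle_{\HH_0}$ is at most one, by the Cauchy--Schwarz inequality. The
inequalities of Minkowski and Burkholder therefore give
\begin{equation}\label{basic}
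\begin{gathered}
N_p(A_j[Y])\le N_p(Y),\\
N_p(S[Y])+N_p(B[Y])\le C_p(g^{1/2}+\eps)N_p(Y)\le C_pg^\gamma N_p(Y).
\end{gathered}
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{freeze}
\big\|A_j[\sigma(u)](t,x_k)-\delta_{jk}\,\sigma(U_j)\big\|_p\le C_pg^\gamma .
\end{equation}
If $k\ne j$, the measure just described has mass at most $Cg^{-1}\eps^{\eta_2}$ by (\textbf{H4})(ii), and
$N_p(\sigma(u))\le C_p$. If $k=j$, it is a probability measure. Then, by (\textbf{H2}), (\textbf{H4})(i)
and (\textbf{H4})(iii) with $w=0$, the left side of \eqref{freeze} is at most
\[
\frac{C_p}{g}\int_0^\eps\big\langle r^{\kappa_1}\Gamma(r)+\Psi(r),\Gamma(r)\big\rangle_\HH\,dr
\le C_pg^{-1}(\eps^{\eta_1}+\eps^{\eta_3}).
\]
In both cases \eqref{freeze} follows from \eqref{gamma}.

\medskip
\emph{Step 2.} Pairing \eqref{Du} with $h_j/g$, we see that the real-valued field
$v=g^{-1}\partial_{h_j}u$ satisfies
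\[
v=A_j[\sigma(u)]+S[\sigma'(u)v]+B[b'(u)v]\qquad\text{on }Q.
\]
By Proposition \ref{diff}, $N_p(v)$ is finite, and by \eqref{basic}, $N_p(v)\le C_p+C_pg^\gamma N_p(v)$.
Hence $N_p(v)\le 2C_p$ when $\eps$ is small enough, depending on $p$. The last two terms of the equation
are then $O(g^\gamma)$ in $L^p$, and \eqref{freeze} yields
\begin{equation}\label{key}
\big\|g^{-1}\partial_{h_j}U_k-\delta_{jk}\,\sigma(U_j)\big\|_p\le C_pg^\gamma .
\end{equation}

\emph{Step 3.} Let $\xi\in\R^n$ be large, and choose $j$ with $\lambda:=|\xi_j|=\max_k|\xi_k|$. The
function $g(\cdot)$ is continuous and vanishes only at $0$, so we can choose $\eps$ such that
$g=\lambda^{-1/2}$, and $\eps\to0$ as $\lambda\to\infty$. Write $\partial=\partial_{h_j}$ and
\[
a=\frac1g\sum_{k=1}^n\frac{\xi_k}{\xi_j}\,\partial U_k,\qquad\text{so that}\qquad
\partial e^{i\xi\cdot U}=i\xi_jg\,a\,e^{i\xi\cdot U}.
\]
By \eqref{key}, and because $\|h_j\|_{\HH_0}^{l+1}\le g$ for $l\ge1$,
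\begin{equation}\label{a}
\|a-\sigma(U_j)\|_p\le C_p\lambda^{-\gamma/2},\qquad
|\partial^la|\le\sum_{k=1}^n\|D^{l+1}U_k\|_{\HH_0^{\otimes(l+1)}}\quad(l\ge1).
\end{equation}
Fix $\psi\in\mathcal C^\infty(\R)$ with $\psi(x)=1/x$ for $|x|\ge c/2$. This function and all its
derivatives are bounded. Define
\[
G_0=1,\qquad G_{m+1}=W(h_j)\,\psi(a)G_m-\partial\big(\psi(a)G_m\big).
\]
Since $\partial W(h_j)=g$, each $G_m$ is a universal polynomial in $g$, $W(h_j)$, the variables
$\psi^{(l)}(a)$ with $l\ge0$, and the variables $\partial^la$ with $l\ge1$. By \eqref{a}, each of these is
bounded in every $L^p$, uniformly in $\xi$. Thus $\|G_m\|_2\le C_m$.

\medskip
\emph{Step 4.} Put $I_m=\E[G_me^{i\xi\cdot U}]$. Writing $1=a\psi(a)+(1-a\psi(a))$ and applying
\eqref{ibp} to the first part, we get
\[
I_m=\frac{I_{m+1}}{i\xi_jg}+\E\big[G_m\,(1-a\psi(a))\,e^{i\xi\cdot U}\big].
\]
The factor $1-a\psi(a)$ is bounded, and it vanishes unless $|a|<c/2$. As $|\sigma(U_j)|\ge c$, the last
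expectation is at most, in modulus,
\[
C\|G_m\|_2\;\PP\{|a-\sigma(U_j)|>c/2\}^{1/2}\le C_{m,p}\,\lambda^{-\gamma p/4},
\]
by \eqref{a} and Chebyshev's inequality. Given an integer $M\ge1$, take $p=4M/\gamma$. For large $\lambda$
we obtain
\[
|I_m|\le\lambda^{-1/2}|I_{m+1}|+C_{m,M}\lambda^{-M}.
\]
We use this for $m=0,\dots,2M-1$, together with $|I_{2M}|\le C_{2M}$, and find that
$|\E e^{i\xi\cdot U}|=|I_0|=O(\lambda^{-M})$. So the characteristic function of $U$ decays faster than
every power of $|\xi|$, and Fourier inversion proves (a).

For (b), let $\chi\in\mathcal C_0^\infty(\{\sigma\ne0\}^n)$, choose $c>0$ such that
$\min_k|\sigma(y_k)|\ge c$ for $y\in\operatorname{supp}\chi$, and start from $G_0=\chi(U)$. Each term of
$G_m$ now has an extra factor $\partial^l(\chi(U))$, $l\ge0$. This factor is bounded in every $L^p$
uniformly in $\xi$, and it vanishes unless $|\sigma(U_j)|\ge c$. Step 4 therefore applies unchanged and
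shows that $\chi(y)\PP\{U\in dy\}$ has a smooth density. Since $\chi$ is arbitrary, (b) follows.
\end{proof}

\begin{remark}\label{fewer}
If $c=\inf_\R|\sigma|>0$, then $U$ has a smooth density under (\textbf{H1}), (\textbf{H3}) and
(\textbf{H4})(ii) alone. Indeed, $\sigma$ has constant sign, so the average
$\bar\sigma_j=A_j[\sigma(u)](t,x_j)$ satisfies $|\bar\sigma_j|\ge c$. We may replace $\sigma(U_j)$ by
$\bar\sigma_j$ throughout the proof and omit $\eta_1,\eta_3$ from \eqref{gamma}. The case $k=j$ of
\eqref{freeze} becomes trivial, and this is the only place where (\textbf{H2}), (\textbf{H4})(i) and
(\textbf{H4})(iii) were used.
\end{remark}

\section{Strict positivity of the density}

The following theorem contains \cite[Theorem 4.1]{HHNS}, where positivity is asserted in the interior of
the support of the law.

\begin{theorem}\label{pos}
Assume \textup{(\textbf{H1})--(\textbf{H4})}, and suppose that $\sigma$ is bounded and never vanishes.
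Then $U$ has a $\mathcal C^\infty$ density $\rho$, and $\rho(y)>0$ for every $y\in\R^n$.
\end{theorem}

We shift the noise as in \cite{BP,NuaE,HHNS}, but we do not differentiate with respect to the shift.
Instead we show that the shifted solutions hit each point of the support with positive probability, and
that they cannot hit a given zero of $\rho$. The second fact comes from a covering argument which is
standard in the study of hitting probabilities (see, for example, \cite{DKN}). Positivity on whole
connected components was obtained for systems, at one space-time point, in \cite{NuaE}.

\begin{proof}
The density exists and is smooth by Theorem \ref{main}(b). We keep the notation of Section 3, with $\eps$
again a free parameter, and we use the maximum norm on $\R^n$. Let $K\ge1$ be a bound for $|\sigma|$ and
$|\sigma'|$, and let $z$ range over the cube $Z=\{|z|\le1/(4nK)\}$.

Put $h^z=g^{-1}\sum_jz_jh_j$. Let $u^z$ be the solution driven by the shifted noise
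$W(\cdot)+\langle\cdot,h^z\rangle_{\HH_0}$, and let $U^z=(u^z(t,x_k))_{k\le n}$. By the Cameron--Martin
theorem and H\"older's inequality, for every measurable functional $\Phi\ge0$ and every $q>1$,
\begin{equation}\label{CM}
\E\,\Phi(u^z)=\E\Big[\Phi(u)\,e^{W(h^z)-\frac12\|h^z\|^2_{\HH_0}}\Big]\le C_{\eps,q}\|\Phi(u)\|_q,
\qquad z\in Z.
\end{equation}
In particular, $N_p(u^z)<\infty$. The fields $u^z$ and $u$ agree up to time $t-\eps$, and on $Q$,
\begin{equation}\label{shift}
u^z-u=\sum_{j=1}^nz_jA_j[\sigma(u^z)]+R^z,\qquad R^z=S[\sigma(u^z)-\sigma(u)]+B[b(u^z)-b(u)].
\end{equation}

\emph{Step 1.} Fix $\alpha<1$ with $\alpha(n+\frac12)>n$, and fix $p>n/(1-\alpha)$. By \eqref{shift} and
\eqref{basic},
\[
N_p(u^z-u^{z'})\le nK|z-z'|+\big(\tfrac14+C_pg^\gamma\big)N_p(u^z-u^{z'}).
\]
For small $\eps$ this gives $N_p(u^z-u^{z'})\le2nK|z-z'|$. By Kolmogorov's continuity theorem,
$z\mapsto U^z$ has a version whose $\alpha$-H\"older constant $\Lambda_\eps$ on $Z$ satisfies
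$\E\Lambda_\eps\le C$, with $C$ independent of $\eps$. Taking $z'=0$ and using \eqref{basic}, we also get
$N_p(R^z)\le Cg^\gamma$.

\medskip
\emph{Step 2.} By \eqref{shift}, $|\sigma(u^z)-\sigma(u)|\le nK^2|z|+K|R^z|$ on $Q$. We insert this bound
into \eqref{shift} at the point $(t,x_k)$ and use \eqref{basic} and \eqref{freeze}. The result is that
\[
X_\eps(z):=\max_k\Big(|U_k^z-U_k-z_k\sigma(U_k)|-n^2K^2|z|^2\Big)^+
\quad\text{satisfies}\quad\|X_\eps(z)\|_p\le Cg^\gamma .
\]
The $\alpha$-H\"older constant of $X_\eps$ is at most $\Lambda_\eps+C$. For $0<r<1$, the cube $Z$ has an
$r$-net with at most $Cr^{-n}$ points, so $\E\sup_ZX_\eps\le Cr^{-n}g^\gamma+Cr^\alpha$. Hence
$\sup_ZX_\eps\to0$ in probability as $\eps\to0$.

\medskip
\emph{Step 3.} Let $y$ be in the support of the law of $U$. Choose $0<\delta\le1/(4nK)$ with
$(3+n^2K^2)\delta\le\min_k|\sigma(y_k)|$. The event $\{|U-y|\le\delta^2\}$ has positive probability and
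does not depend on $\eps$. By Step 2, we can fix $\eps$ so that its intersection with
$\{\sup_ZX_\eps\le\delta^2\}$ has positive probability. On this intersection, for $|z|\le\delta$ and all $k$,
\[
|U^z_k-y_k-z_k\sigma(y_k)|\le(3+n^2K^2)\delta^2\le\delta\,|\sigma(y_k)| .
\]
Thus the continuous map $z\mapsto\big(z_k-(U_k^z-y_k)/\sigma(y_k)\big)_{k\le n}$ sends the cube
$\{|z|\le\delta\}$ into itself. By Brouwer's theorem it has a fixed point, and therefore
\begin{equation}\label{hit}
\PP\{U^z=y\text{ for some }z\in Z\}>0 .
\end{equation}

\emph{Step 4.} Suppose that $\rho(y)=0$. Since $\rho$ is smooth, $\PP\{|U-y|\le r\}\le Cr^{n+1}$ for
$r\le1$. By \eqref{CM}, $\PP\{|U^z-y|\le r\}\le C_\eps r^{n+1/2}$, uniformly in $z\in Z$. If
$\Lambda_\eps\le M$ and $U^z=y$ for some $z$, then $|U^{z'}-y|\le Mr^\alpha$ at some point $z'$ of the
$r$-net. Hence, for every $M$,
\[
\PP\{\Lambda_\eps\le M,\ U^z=y\text{ for some }z\in Z\}\le C_\eps r^{-n}(Mr^\alpha)^{n+1/2}
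\longrightarrow0\quad\text{as }r\to0 .
\]
This contradicts \eqref{hit}. So $\rho>0$ on the support, which then equals $\{\rho>0\}$. The support is
thus open, closed and non-empty, and it must be all of $\R^n$.
\end{proof}

\section{Examples}

Hypotheses (\textbf{H1})--(\textbf{H4}) are checked in \cite[Section 5]{HHNS} for the heat and wave
equations with Riesz, Bessel and fractional covariances. When $\inf|\sigma|>0$, Remark \ref{fewer} gives
smoothness with no information on the H\"older regularity of $u$, and little remains to be checked.
Suppose that
\[
\int_{\R^d}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty ,
\]
which is equivalent to (\textbf{H1}) for the two equations below \cite[Section 4]{NQ}. Suppose also that
$f$ is bounded outside each neighborhood of $0$, and that $f(x)\ge c|x|^{-\beta}$ near $0$ for some $c>0$
and $\beta\in(0,2)$.

\subsection{Heat equation}
Here $\Gamma(r,dx)=p_r(x)dx$, with $p_r(x)=(2\pi r)^{-d/2}e^{-|x|^2/(2r)}$, and
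\[
\langle\Gamma(r,*),\Gamma(r,w+*)\rangle_\HH=\int_{\R^d}p_{2r}(x-w)f(x)\,dx .
\]
For $w=0$ and small $r$, the ball $\{|x|\le\sqrt r\}$ contributes at least $Cr^{-\beta/2}$, so
(\textbf{H3}) holds with $\eta=1-\beta/2$. For $w\ne0$ the integral is bounded in $r$. Indeed, $f$ is
bounded on $\{|x|\ge|w|/2\}$, while on the complement $f$ is integrable and $p_{2r}(x-w)\le C|w|^{-d}$.
Hence (\textbf{H4})(ii) holds with $\eta_2=1>\eta$.

\subsection{Wave equation}
For $d\le3$, the measure $\Gamma(r)$ has mass $r$ and is carried by $\{|x|\le r\}$. By \eqref{inner},
$\|\Gamma(r)\|^2_\HH\ge cr^2(2r)^{-\beta}$ for small $r$, and
$\langle\Gamma(r,*),\Gamma(r,w+*)\rangle_\HH\le C_wr^2$ for $r\le|w|/4$. So (\textbf{H3}) and
(\textbf{H4})(ii) hold with $\eta=3-\beta$ and $\eta_2=3$.

In both cases $(u(t,x_1),\dots,u(t,x_n))$ has a smooth density whenever $\inf|\sigma|>0$.

\end{document}
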